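\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4-1}

\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1|}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optimal entanglement distribution with coherent-state qubits under amplitude damping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest concurrence that can be distributed by sending any number of coherent-state qubits $\ket{\pm\alpha}$ through a loss channel of transmissivity $\eta$, with arbitrary encoding, decoding and forward classical communication. For $\eta\le 1/2$ it equals $\sqrt{\eta_\alpha}$, where $\eta_\alpha=\frac12\{1-\tanh[(1-2\eta)\alpha^2]/\tanh\alpha^2\}$. For $\eta>1/2$ it equals one. The optimal entanglement fidelity is obtained in every dimension as well. Both are attained asymptotically by an explicit code, built from balanced strings of coherent states.
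\end{abstract}

\maketitle

\section{Introduction}

Shared entanglement underlies teleportation and many other quantum communication tasks, and in optics it is degraded mainly by photon loss. When nothing can be sent back to the sender, the remedy is Quantum Error Correction (QEC), or equivalently one-way Entanglement Purification \cite{Bennett}.

For qubits made of two coherent states $\ket{\pm\alpha}$, Glancy \textit{et al.} \cite{GVR} proposed a repetition code against loss. Wickert, Bernardes and van Loock \cite{WBL} quantified its performance through the concurrence \cite{Wootters}, as a function of the amplitude $\alpha$ and the transmissivity $\eta$. Their values are upper bounds for this one family of codes, since the gates are idealized. They leave open how much entanglement a physical code can deliver.

The question is delicate for $\eta\le1/2$, where the quantum capacity vanishes \cite{Wolf}. The environment can then prepare further copies of the receiver's output, $k=\lfloor1/\eta\rfloor$ in all. Monogamy \cite{CKW,OV} therefore limits the concurrence of every code to $1/\sqrt k$, and $k$-extendibility gives a corresponding limit on the fidelity \cite{Kaur}. Recent strong converses \cite{Kondra,Wilde} govern positive rates, but do not fix the quality of a single pair. Closest to the present work, Castro-Landolt \textit{et al.} \cite{Castro} have studied the optimal fidelity over zero-capacity erasure channels. They report a similar fidelity bound by Gamal \textit{et al.} \cite{Gamal} for the qubit amplitude damping channel, which is the limit $\alpha\to0$ of the channel considered here. We claim no priority for fidelity bounds in that limit.

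In this paper we solve the problem at every amplitude. We allow the following protocols. Alice prepares any joint state of a system $R$, which she keeps, and $n$ modes, each confined to the span of $\ket{\alpha}$ and $\ket{-\alpha}$. She sends the modes, together with any classical message. Bob applies any trace-preserving decoder, which may depend on the message. There is no backward communication, and no run is discarded.

Let $C_*$ be the supremum, over all $n$ and all such protocols, of the concurrence of a final pair of qubits. Let $F_*$ be the supremum of the overlap of a final pair of $d$-level systems with $\ket{\Phi}=d^{-1/2}\sum_j\ket{jj}$. Define the \textit{effective transmissivity}
\begin{align}
\eta_\alpha&=\frac{\sinh 2\eta\alpha^2}{\sinh 2\eta\alpha^2+\sinh 2(1-\eta)\alpha^2}\nonumber\\
&=\frac12\left(1-\frac{\tanh[(1-2\eta)\alpha^2]}{\tanh\alpha^2}\right).
\label{etaalpha}
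\end{align}
We prove that, for all $\alpha>0$, $d\ge2$ and $0<\eta\le1/2$,
\begin{equation}
\boxed{\;C_*=\sqrt{\eta_\alpha},\qquad F_*=\eta_\alpha+\frac{1-\eta_\alpha}{d}\;}
\label{main}
\end{equation}
For $\eta>1/2$, the quantum coding theorem gives $C_*=F_*=1$. The code attaining (\ref{main}) is constructed in Sec.~III and evaluated in Sec.~IV\,A. Section IV\,B shows that no protocol does better.

For a real amplitude $\xi>0$, we denote the span of $\ket{\pm\xi}$ by $\mathcal H_\xi$. The even and odd cat states $\ket{u_\xi},\ket{v_\xi}$ form an orthonormal basis, with
\begin{gather}
\ket{\pm\xi}=\mu_\xi\ket{u_\xi}\pm\nu_\xi\ket{v_\xi},\\
\mu_\xi^2=e^{-\xi^2}\cosh\xi^2,\qquad \nu_\xi^2=e^{-\xi^2}\sinh\xi^2 .\nonumber
\end{gather}
We drop the subscripts when they are clear. The parity is $\Pi=\ket u\bra u-\ket v\bra v$. The phase flip, defined by $Z_\xi\ket{\pm\xi}=\pm\ket{\pm\xi}$, reads
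\begin{equation}
Z_\xi=q_\xi^{-1/2}\ket u\bra v+q_\xi^{1/2}\ket v\bra u,\quad q_\xi=\tanh\xi^2 .
\label{Z}
\end{equation}
Since the coherent states overlap, $Z_\xi$ does not commute with its adjoint on $\mathcal H_\xi$:
\begin{equation}
[Z_\xi,Z_\xi^\dagger]=(q_\xi^{-1}-q_\xi)\,\Pi=\frac{2}{\sinh2\xi^2}\,\Pi .
\label{comm}
\end{equation}
Our code is built on this commutator.

\section{Amplitude Damping}

Let $0<\eta<1$. Loss divides each mode between Bob ($B$) and the environment ($E$) according to the isometry
\begin{equation}
V\ket{\pm\alpha}=\ket{\pm\beta}_B\ket{\pm\gamma}_E ,
\label{V}
\end{equation}
where $\beta=\sqrt\eta\,\alpha$ and $\gamma=\sqrt{1-\eta}\,\alpha$. In the cat basis,
\begin{align}
V\ket u&=(\mu_\beta\mu_\gamma\ket{uu}+\nu_\beta\nu_\gamma\ket{vv})/\mu_\alpha ,\nonumber\\
V\ket v&=(\mu_\beta\nu_\gamma\ket{uv}+\nu_\beta\mu_\gamma\ket{vu})/\nu_\alpha .
\label{Vuv}
\end{align}

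We need two consequences. First, by (\ref{V}), a phase flip can be moved to either output:
\begin{equation}
(Z_\beta\otimes1)V=(1\otimes Z_\gamma)V=VZ_\alpha .
\label{move}
\end{equation}
Second, by (\ref{Vuv}), the operators $V^\dagger(\Pi\otimes1)V$ and $V^\dagger(1\otimes\Pi)V$ are diagonal in the cat basis. Their entries lie in $[-1,1]$, and on $\ket u$ both take the value
\begin{equation}
m=\frac{\cosh(\gamma^2-\beta^2)}{\cosh\alpha^2}.
\label{m}
\end{equation}
Since $\sinh2\beta^2+\sinh2\gamma^2=m\sinh2\alpha^2$, Eq.~(\ref{etaalpha}) becomes
\begin{equation}
\eta_\alpha=\frac{\sinh2\beta^2}{m\sinh2\alpha^2},\qquad
1-\eta_\alpha=\frac{\sinh2\gamma^2}{m\sinh2\alpha^2}.
\label{etam}
\end{equation}

The case $\eta>1/2$ can be settled now. An equal mixture of $\ket{\pm\alpha}$ has coherent information $h(\nu_\beta^2)-h(\nu_\gamma^2)$, where $h$ is the binary entropy. This is positive, because $\nu_\gamma^2<\nu_\beta^2<1/2$. Positive coherent information allows entanglement to be transmitted with fidelity tending to one \cite{Devetak}, so $C_*=F_*=1$.

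\section{Error Correction}

We now show that a long block of coherent-state qubits can imitate a single-photon qubit sent through a channel of transmissivity $\eta_\alpha$. Throughout this section, $n$ is even and $V_n=V^{\otimes n}$. The constants in $O(\cdot)$ depend only on $\alpha$ and $\eta$.

Introduce collective operators for Alice, Bob and the environment,
\begin{gather}
\hat A=\sqrt{\frac{\sinh2\alpha^2}{2n}}\sum_{j=1}^nZ_\alpha^{(j)},\\
\hat B=\sqrt{\frac{\sinh2\beta^2}{2mn}}\sum_{j=1}^nZ_\beta^{(j)},\quad
\hat E=\sqrt{\frac{\sinh2\gamma^2}{2mn}}\sum_{j=1}^nZ_\gamma^{(j)}.\nonumber
\end{gather}
By (\ref{move}) and (\ref{etam}), they obey the beam-splitter relations
\begin{equation}
\hat BV_n=\sqrt{\eta_\alpha}\,V_n\hat A,\qquad
\hat EV_n=\sqrt{1-\eta_\alpha}\,V_n\hat A .
\label{bs}
\end{equation}
By (\ref{comm}), the commutator $\Gamma_A=[\hat A,\hat A^\dagger]$ and its analogues are
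\begin{equation}
\Gamma_A=\frac1n\sum_j\Pi_A^{(j)},\qquad
\Gamma_{B,E}=\frac1{mn}\sum_j\Pi_{B,E}^{(j)} .
\end{equation}
We therefore look for a state that is annihilated by $\hat A$, and for which all three commutators are close to one.

The normalized codewords are
\begin{align}
\ket{0_L}&\propto\sum_{\substack{s_1,\dots,s_n=\pm1\\ s_1+\dots+s_n=0}}\ket{s_1\alpha,\dots,s_n\alpha},\nonumber\\
\ket{1_L}&\propto\hat A^\dagger\ket{0_L}.
\label{code}
\end{align}
Every string in the sum is balanced, so $\hat A\ket{0_L}=0$, and the two codewords are orthogonal. In spin language, $\ket{0_L}$ is the state known as the steady state of atoms in a squeezed vacuum \cite{Agarwal}. Treating a collective spin as an oscillator goes back to Ref.~\cite{HP}.

We first check that almost all modes of $\ket{0_L}$ are even. This state is invariant under permutations and under $s\to-s$. Hence $\ket{0_L}=\sum_lx_{2l}\ket{D_{2l}}$, where $\ket{D_k}$ is the normalized symmetric state with $k$ odd modes. Writing $q=q_\alpha<1$ and using (\ref{Z}), the condition $\hat A\ket{0_L}=0$ reads
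\begin{equation}
x_{k+2}\sqrt{(k+2)(n-k-1)}=-q\,x_k\sqrt{(k+1)(n-k)} .
\end{equation}
Therefore
\begin{equation}
|x_{2l}|^2=|x_0|^2q^{2l}\prod_{i=0}^{l-1}\frac{2i+1}{2i+2}\;\prod_{i=0}^{l-1}\frac{n-2i}{n-2i-1}.
\end{equation}
The second product decreases with $n\ge2l$, and at $n=2l$ it is the inverse of the first. Thus $|x_{2l}|^2\le q^{2l}$. The mean number of odd modes is then at most $2q^2/(1-q^2)^2$, whatever the value of $n$.

By symmetry, any two given modes are both even with probability $1-O(1/n)$. Put $\ket{\psi_0}=V_n\ket{0_L}$ and $\ket{\psi_1}=V_n\ket{1_L}$. The property stated above Eq.~(\ref{m}) shows that in $\ket{\psi_0}$, for Bob and for the environment alike,
\begin{equation}
\langle\Pi^{(i)}\rangle=m+O(1/n),\quad
\langle\Pi^{(i)}\Pi^{(j)}\rangle=m^2+O(1/n)
\end{equation}
for $i\ne j$. The terms with $i=j$ contribute $O(1/n)$ to $\langle\Gamma_B^2\rangle$. Summing over the modes gives
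\begin{gather}
\langle\Gamma_A\rangle,\ \langle\Gamma_B\rangle,\ \langle\Gamma_E\rangle=1+O(1/n),\nonumber\\
\|(\Gamma_B-1)\ket{\psi_0}\|=O(n^{-1/2}),
\label{conc}
\end{gather}
where $\langle\Gamma_A\rangle$ is taken in $\ket{0_L}$.

Next we follow the second codeword through the channel. By (\ref{bs}), both $\hat B$ and $\hat E$ annihilate $\ket{\psi_0}$. Consider
\begin{equation}
\ket\zeta=\big(\sqrt{\eta_\alpha}\,\hat B^\dagger+\sqrt{1-\eta_\alpha}\,\hat E^\dagger\big)\ket{\psi_0}.
\end{equation}
Its two terms are orthogonal, because $\hat B$ commutes with $\hat E^\dagger$. Using (\ref{bs}) once more,
\begin{align}
\langle\zeta|\zeta\rangle&=\eta_\alpha\langle\Gamma_B\rangle+(1-\eta_\alpha)\langle\Gamma_E\rangle,\nonumber\\
\langle\zeta|\psi_1\rangle&=\bra{0_L}\hat A\ket{1_L}=\langle\Gamma_A\rangle^{1/2}.
\end{align}
Both quantities are $1+O(1/n)$, so
\begin{equation}
\|\,\ket{\psi_1}-\ket\zeta\,\|=O(n^{-1/2}).
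\label{close}
\end{equation}

It remains to decode. Let $P$ project onto the kernel of $\hat B$ in $\mathcal H_\beta^{\otimes n}$, and take the polar decomposition
\begin{equation}
\hat B^\dagger P=UQ^{1/2},\qquad Q=P\hat B\hat B^\dagger P=P\Gamma_BP .
\end{equation}
Here $U$ is a partial isometry, with $U^\dagger U$ the projector onto the support of $Q$. Its range lies in that of $\hat B^\dagger$, and so is orthogonal to the kernel of $\hat B$. Bob appends an output qubit, applies the isometry
\begin{equation}
D=\ket0\otimes(1-UU^\dagger)+\ket1\otimes U^\dagger ,
\label{decoder}
\end{equation}
and discards the modes. For any $\ket\varphi$ annihilated by $\hat B$,
\begin{equation}
D\ket\varphi=\ket0\ket\varphi,\qquad
D\hat B^\dagger\ket\varphi=\ket1\,Q^{1/2}\ket\varphi .
\end{equation}
This applies to $\ket{\psi_0}$. It also applies to the unit vector $\ket{\psi'}=\hat E^\dagger\ket{\psi_0}/\langle\Gamma_E\rangle^{1/2}$, which is orthogonal to $\ket{\psi_0}$. Since $|\sqrt x-1|\le|x-1|$ for $x\ge0$,
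\begin{equation}
\|(Q^{1/2}-1)\ket{\psi_0}\|\le\|P(\Gamma_B-1)\ket{\psi_0}\|=O(n^{-1/2}).
\end{equation}
Combining this with (\ref{conc}) and (\ref{close}), we arrive at
\begin{align}
DV_n\ket{0_L}&=\ket0\ket{\psi_0},\nonumber\\
DV_n\ket{1_L}&=\sqrt{\eta_\alpha}\,\ket1\ket{\psi_0}+\sqrt{1-\eta_\alpha}\,\ket0\ket{\psi'}\nonumber\\
&\quad+O(n^{-1/2}).
\label{logical}
\end{align}
As $n\to\infty$, the logical channel thus converges to the qubit amplitude damping channel in which $\ket1$ survives with probability $\eta_\alpha$. All operations are deterministic, and no classical message is used.

\section{Entanglement}

We use the following standard properties of the concurrence $C$, extended homogeneously to unnormalized states. It is continuous, and it equals $2\sqrt{\det\rho_R}$ for a pure state with marginal $\rho_R$ \cite{Wootters}. For an X matrix in the basis $00,01,10,11$, it is \cite{YuEberly}
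\begin{equation}
C=2\max\{0,|\rho_{14}|-\sqrt{\rho_{22}\rho_{33}},|\rho_{23}|-\sqrt{\rho_{11}\rho_{44}}\}.
\label{X}
\end{equation}
Under local filters,
\begin{equation}
C[(X\otimes Y)\rho(X\otimes Y)^\dagger]=|\det X\det Y|\,C[\rho],
\label{filter}
\end{equation}
and every full-rank two-qubit state can be made Bell diagonal by invertible filters \cite{Kent,Verstraete}.

\subsection{Direct calculation}

Let Alice start from any pure two-qubit state $\ket\chi$, for instance one of the entangled coherent states of Ref.~\cite{WBL}. In its Schmidt basis, $\ket\chi=\sqrt w\ket{00}+\sqrt{1-w}\ket{11}$. She encodes the second qubit according to (\ref{code}). By (\ref{logical}), the final state tends to an X matrix with $\rho_{22}=\rho_{23}=0$ and $\rho_{14}=\sqrt{w(1-w)\eta_\alpha}$. Hence
\begin{equation}
\lim_{n\to\infty}C[\rho]=\sqrt{\eta_\alpha}\;C[\chi],
\label{achieve}
\end{equation}
and $w=1/2$ gives $C_*\ge\sqrt{\eta_\alpha}$.

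For the fidelity, Alice uses $d-1$ blocks. Let $\ket{e_0}$ have all blocks in $\ket{0_L}$, and let $\ket{e_j}$ have only block $j$ in $\ket{1_L}$. She prepares
\begin{equation}
\frac{\ket0_R\ket{e_0}+\sqrt{\eta_\alpha}\sum_{j=1}^{d-1}\ket j_R\ket{e_j}}{\sqrt{1+(d-1)\eta_\alpha}} .
\end{equation}
For $d=2$, this is the known optimal input for one use of the qubit amplitude damping channel \cite{Ghosh}. Bob decodes each block and relabels the decoded $\ket{e_j}$ as $\ket j$. In the limit, a decay leaves $\ket j\ket0$ with $j\ge1$, which is orthogonal to $\ket\Phi$. The branch without decay is
\begin{equation}
\frac{\ket{00}+\eta_\alpha\sum_{j\ge1}\ket{jj}}{\sqrt{1+(d-1)\eta_\alpha}},
\end{equation}
and its squared overlap with $\ket\Phi$ is $[1+(d-1)\eta_\alpha]/d$. Both values in (\ref{main}) are therefore achievable.

For comparison, suppose that one half of the maximally entangled state $\ket{\alpha,\alpha}-\ket{-\alpha,-\alpha}$ is sent without encoding. Equations (\ref{Vuv}) and (\ref{X}) give
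\begin{equation}
C_{\rm direct}=\frac{\mu_\beta\nu_\beta(\mu_\gamma^2-\nu_\gamma^2)}{\mu_\alpha\nu_\alpha}
=\sqrt{\frac{e^{4\eta\alpha^2}-1}{e^{4\alpha^2}-1}} .
\label{direct}
\end{equation}

\subsection{Entanglement Evolution}

For a fixed channel, the evolution equation of Konrad \textit{et al.} \cite{Konrad} factorizes the final concurrence into a channel term and the initial concurrence. We now bound the channel term for all codes at once. From here on, $\eta\le1/2$.

The environment can copy Bob's output with the isometry
\begin{equation}
W\ket{\pm\gamma}_E=\ket{\pm\beta}_{B'}\ket{\pm\delta}_{E'},\qquad\delta^2=\gamma^2-\beta^2 .
\end{equation}
(At $\eta=1/2$, the mode $E'$ is in the vacuum and $\nu_\delta=0$.) Let $S$ exchange $B$ and $B'$, and define the Hermitian operator
\begin{equation}
K=W^\dagger SW\quad\text{on }\mathcal H_\beta\otimes\mathcal H_\gamma .
\end{equation}
The states $WV\ket{\pm\alpha}$ are symmetric in $B$ and $B'$. Hence $SWV=WV$ and $KV=V$.

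The operator $K$ conserves total parity, so it splits into two $2\times2$ blocks. Each block has the eigenvalue $1$, with eigenvector $V\ket u$ or $V\ket v$, and its other eigenvalue follows from the trace. The diagonal elements are
\begin{equation}
\bra{x,y}K\ket{x,y}=\|{}_{B'}\!\bra xW\ket y\|^2,\qquad x,y\in\{u,v\},
\end{equation}
and $W$ has the form (\ref{Vuv}) with $(\alpha,\beta,\gamma)$ replaced by $(\gamma,\beta,\delta)$. The even and odd blocks therefore have the traces
\begin{align}
\cosh\delta^2\left(\frac{\cosh\beta^2}{\cosh\gamma^2}+\frac{\sinh\beta^2}{\sinh\gamma^2}\right)&=1+\kappa,\nonumber\\
\sinh\delta^2\left(\frac{\cosh\beta^2}{\sinh\gamma^2}+\frac{\sinh\beta^2}{\cosh\gamma^2}\right)&=1-\kappa,
\end{align}
where
\begin{equation}
\kappa=\frac{\sinh2\beta^2}{\sinh2\gamma^2}=\frac{\eta_\alpha}{1-\eta_\alpha}\le1 .
\end{equation}
The spectrum of $K$ is thus $\{1,1,\kappa,-\kappa\}$. Products of such numbers remain in $[-\kappa,1]$, so
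\begin{equation}
K^{\otimes n}\ge-\kappa\qquad\text{for every }n .
\label{tensor}
\end{equation}

We turn (\ref{tensor}) into a fidelity bound. The argument follows Hoffman's ratio bound, as used by Lov\'asz for intersecting families \cite{Lovasz}. Its other ingredient, the small overlap of two decoders acting on different copies, is familiar from cloning and is used in Ref.~\cite{Kondra}.

The fidelity $F$ is linear in the state. We may therefore fix the classical message and take a pure input, with $\dim R=d$. Let $\ket\psi$ be the state of $R$, Bob and the environment after transmission. It is an eigenvector of $K^{\otimes n}$ with eigenvalue $1$, so (\ref{tensor}) sharpens to
\begin{equation}
K^{\otimes n}\ge(1+\kappa)\ket\psi\bra\psi-\kappa .
\label{hoffman}
\end{equation}
Let $D$ now be a Stinespring isometry of an arbitrary decoder, and let $\Phi=\ket\Phi\bra\Phi$ act on $R$ and the decoded system. Then $T=D^\dagger\Phi D$ satisfies $0\le T\le1$ and $F=\bra\psi T\ket\psi$. Evaluating (\ref{hoffman}) on $T\ket\psi$, and using $T^2\le T$, gives
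\begin{equation}
\bra\psi TK^{\otimes n}T\ket\psi\ge(1+\kappa)F^2-\kappa F .
\label{lower}
\end{equation}

To bound the same quantity from above, put $\ket\Psi=W^{\otimes n}\ket\psi$. The operator $T$ commutes with $W^{\otimes n}$, since they act on different systems, and $S^{\otimes n}\ket\Psi=\ket\Psi$. Let $T'=S^{\otimes n}TS^{\otimes n}$ be the same test applied to the copy $B'$. Then
\begin{equation}
\bra\psi TK^{\otimes n}T\ket\psi=\bra\Psi TT'\ket\Psi=\bra{\tilde\Psi}\Phi\Phi'\ket{\tilde\Psi},
\end{equation}
where $\ket{\tilde\Psi}=(D\otimes D)\ket\Psi$, and $\Phi'$ acts on $R$ and the decoded copy. The two projectors share only $R$, so $\Phi\Phi'\Phi=\Phi/d^2$ and $\|\Phi\Phi'\|=1/d$. Moreover, both $\Phi\ket{\tilde\Psi}$ and $\Phi'\ket{\tilde\Psi}$ have norm $\sqrt F$. The left side of (\ref{lower}) is consequently at most $F/d$, which yields
\begin{equation}
F\le\frac{\kappa+1/d}{1+\kappa}=\eta_\alpha+\frac{1-\eta_\alpha}{d}.
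\label{Fbound}
\end{equation}
This completes the proof of the second formula in (\ref{main}).

The bound holds for every input, and this gives it an operator form. Let $\rho$ be the final state of a protocol. Every vector of $R$ and the decoded system can be written as $\ket x=(X\otimes1)\ket\Phi$. The state $(X^\dagger\otimes1)\rho(X\otimes1)$ is, up to normalization, the output of the same decoders for another input. Its trace is $\Tr(X^\dagger\rho_RX)=d\bra x\rho_R\otimes1\ket x$. Applying (\ref{Fbound}) to it, for all $X$, shows that
\begin{equation}
\rho\le[1+(d-1)\eta_\alpha]\;\rho_R\otimes1 .
\label{op}
\end{equation}

We now set $d=2$ and deduce from (\ref{op}) that
\begin{equation}
C[\rho]\le2\sqrt{\eta_\alpha\det\rho_R}.
\label{evo}
\end{equation}
If $\det\rho_R=0$, the state is a product and there is nothing to prove. Otherwise we apply the filter $(2\rho_R)^{-1/2}$ to $R$. By (\ref{filter}), it then suffices to show that
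\begin{equation}
\rho_R=\tfrac12,\quad\rho\le\tfrac12(1+\eta_\alpha)\quad\Longrightarrow\quad C[\rho]\le\sqrt{\eta_\alpha}.
\label{claim}
\end{equation}
Mixing with white noise preserves both hypotheses, so by continuity we may assume that $\rho$ has full rank.

Choose $X,Y$ of unit determinant such that $\sigma=(X\otimes Y)\rho(X\otimes Y)^\dagger$ is Bell diagonal, with its largest weight on the singlet. Writing $S$ now for the two-qubit swap, we have $C[\rho]=C[\sigma]=\max\{0,-\Tr S\sigma\}$. With $M=X^\dagger Y$,
\begin{equation}
\Tr S\sigma=\Tr[(M\otimes M^\dagger)S\rho].
\end{equation}
Take a singular value decomposition $M=U_1\,\mathrm{diag}(t,1/t)\,U_2^\dagger$, and replace $\rho$ by $(U_1\otimes U_2)^\dagger\rho\,(U_1\otimes U_2)$. This preserves the hypotheses and the concurrence, and gives
\begin{align}
-\Tr S\sigma&=-t^2\rho_{11}-t^{-2}\rho_{44}-2\,\mathrm{Re}\,\rho_{23}\nonumber\\
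&\le2\left(|\rho_{23}|-\sqrt{\rho_{11}\rho_{44}}\right).
\label{Cupper}
\end{align}
The marginal condition gives $\rho_{22}=\frac12-\rho_{11}$ and $\rho_{33}=\frac12-\rho_{44}$. Positivity of the central $2\times2$ blocks of $\rho$ and of $\frac12(1+\eta_\alpha)-\rho$ then requires
\begin{align}
|\rho_{23}|^2&\le\left(\tfrac12-\rho_{11}\right)\left(\tfrac12-\rho_{44}\right),\nonumber\\
|\rho_{23}|^2&\le\left(\rho_{11}+\tfrac12\eta_\alpha\right)\left(\rho_{44}+\tfrac12\eta_\alpha\right).
\end{align}
Multiply the first line by $\eta_\alpha$ and add the second. The linear terms cancel, leaving $|\rho_{23}|^2\le\rho_{11}\rho_{44}+\eta_\alpha/4$. Hence $|\rho_{23}|\le\sqrt{\rho_{11}\rho_{44}}+\sqrt{\eta_\alpha}/2$, and (\ref{Cupper}) proves (\ref{claim}).

Since $\det\rho_R\le1/4$, Eq.~(\ref{evo}) gives $C_*\le\sqrt{\eta_\alpha}$, and (\ref{main}) is established. More generally, suppose Alice keeps one qubit of a pure state $\ket\chi$ and encodes the other. Then (\ref{evo}) and (\ref{achieve}) give an evolution equation for the best code,
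\begin{equation}
\sup_{\rm codes}C[\rho]=\sqrt{\eta_\alpha}\;C[\chi].
\end{equation}

The same proof covers codes that use the whole Fock space. Here $W$ is a beam splitter of transmissivity $\kappa=\eta/(1-\eta)$. Between unnormalized coherent states $e^{x\hat b^\dagger+y\hat e^\dagger}\ket{0,0}$, the matrix element of $K$ is
\begin{equation}
\exp\left[\sqrt\kappa\,(\bar x'y+\bar y'x)+(1-\kappa)\,\bar y'y\right].
\end{equation}
Thus $K$ is the second quantization of a symmetric $2\times2$ matrix with eigenvalues $1$ and $-\kappa$, and its spectrum consists of the powers of $-\kappa$. (At $\eta=1/2$ it is the dark-mode parity used in Ref.~\cite{Wilde}.) Equation (\ref{tensor}) again holds, and all the operators in the argument are bounded. For arbitrary optical codes, of any energy, Eq.~(\ref{main}) therefore holds with $\eta$ in place of $\eta_\alpha$. Equality is reached by the states of Sec.~IV\,A, with the vacuum and one photon as codewords.

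Table \ref{tab} compares these results with the earlier bounds at $\alpha=1.3$, the amplitude used in Ref.~\cite{WBL}. In the model of that reference, the phase-flip probability is below $1/2$. A long repetition code then delivers the pure state $\ket{\alpha,\beta}-\ket{-\alpha,-\beta}$, whose concurrence is
\begin{equation}
C_{\rm rep}=\frac{\sqrt{(1-e^{-4\alpha^2})(1-e^{-4\eta\alpha^2})}}{1-e^{-2(1+\eta)\alpha^2}} .
\label{rep}
\end{equation}

\begin{table}[h]
\caption{\label{tab}Concurrence at $\alpha=1.3$, from the closed formulas. The columns give direct transmission (\ref{direct}), the optimum for coherent-state qubits (\ref{main}), the optimum over all optical codes, the monogamy bound, and the idealized repetition code (\ref{rep}).}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\eta$&$C_{\rm direct}$&$C_*=\sqrt{\eta_\alpha}$&$\sqrt\eta$&$\lfloor1/\eta\rfloor^{-1/2}$&$C_{\rm rep}$\\
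\hline
0.10&0.033&0.179&0.316&0.316&0.718\\
0.25&0.072&0.363&0.500&0.500&0.916\\
0.40&0.127&0.571&0.632&0.707&0.974\\
0.50&0.181&0.707&0.707&0.707&0.988
\end{tabular}
\end{ruledtabular}
\end{table}

The table shows that coding helps substantially, even though the capacity is zero. For large $\alpha$ at fixed $\eta<1/2$,
\begin{equation}
C_*\simeq e^{-(1-2\eta)\alpha^2},\qquad C_{\rm direct}\simeq e^{-2(1-\eta)\alpha^2},
\end{equation}
so the best code gains a factor $e^{\alpha^2}$. At $\eta=1/2$ it reaches $1/\sqrt2$ for every amplitude. The table also shows that no deterministic gates can reproduce the idealized repetition values. The ideal Hadamard gate of that model sends the overlapping states $\ket{\pm\alpha}$ to orthogonal ones, which no trace-preserving operation can do.

\section{Discussion and Conclusions}

We have found the exact limit on one-way entanglement distribution with coherent-state qubits. For $\eta\le1/2$, non-orthogonality and damping enter only through $\eta_\alpha$. This number appears in two independent ways: as a ratio of commutators in the code, and through the lowest eigenvalue of $K$ in the upper bound.

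Reference \cite{WBL} suggested that the competition between overlap and phase flips selects a best amplitude. Once the code is optimized, no intermediate amplitude is preferred. For $0<\lambda<1$, the ratio $\tanh(\lambda\alpha^2)/\tanh\alpha^2$ increases with $\alpha$, because $x/\sinh x$ decreases. For $\eta<1/2$, therefore, $\eta_\alpha$ falls monotonically from its limit $\eta$ at $\alpha\to0$, and smaller cats are always better. For $\eta\ge1/2$, the optimum does not depend on $\alpha$.

The derivation of (\ref{main}) used only the overlaps $\langle\beta|{-\beta}\rangle$ and $\langle\gamma|{-\gamma}\rangle$. The Stinespring isometry of a generic qubit channel with two Kraus operators has the form (\ref{V}), because a generic two-dimensional subspace of two qubits is spanned by two product vectors. Such channels are either degradable or antidegradable \cite{Wolf}. Equation (\ref{main}) thus gives the optimal concurrence and fidelity for the generic antidegradable ones, with $\beta$ and $\gamma$ defined by the moduli of the two overlaps.

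The upper bounds hold at every block length, but our code attains them only asymptotically, and our error estimates deteriorate as $\alpha$ grows. Its encoder and decoder are collective non-Gaussian operations, for which we have given no optical circuit. Protocols in which Bob reports success to Alice lie outside our setting, and can produce better pairs at the cost of discarding runs. The optimum at fixed $n$, and the optimum for alphabets of more than two coherent states, remain open.

\begin{thebibliography}{99}
\bibitem{Bennett} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{GVR} S. Glancy, H. M. Vasconcelos, and T. C. Ralph, Phys. Rev. A \textbf{70}, 022317 (2004).
\bibitem{WBL} R. Wickert, N. K. Bernardes, and P. van Loock, \textit{Entanglement properties of optical coherent states under amplitude damping}, arXiv:1004.1931 (2010).
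\bibitem{Wootters} W. K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998).
\bibitem{Wolf} M. M. Wolf and D. P\'erez-Garc\'ia, Phys. Rev. A \textbf{75}, 012303 (2007); M. M. Wolf, D. P\'erez-Garc\'ia, and G. Giedke, Phys. Rev. Lett. \textbf{98}, 130501 (2007).
\bibitem{CKW} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A \textbf{61}, 052306 (2000).
\bibitem{OV} T. J. Osborne and F. Verstraete, Phys. Rev. Lett. \textbf{96}, 220503 (2006).
\bibitem{Kaur} E. Kaur, S. Das, M. M. Wilde, and A. Winter, Phys. Rev. Lett. \textbf{123}, 070502 (2019); arXiv:1803.10710.
\bibitem{Kondra} T. V. Kondra, R. Brinster, H. Kampermann, D. Bru{\ss}, and N. Wyderka, arXiv:2608.01308 (2026).
\bibitem{Wilde} M. M. Wilde, arXiv:2609.16608 (2026).
\bibitem{Castro} C. Castro-Landolt, R. G. Ahmed, and G. Smith, \textit{Optimal fidelity over zero-capacity erasure channels}, arXiv:2611.30902 (2026).
\bibitem{Gamal} Gamal \textit{et al.}, as cited in Ref.~\cite{Castro} (reference 32 there).
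\bibitem{Devetak} I. Devetak, IEEE Trans. Inf. Theory \textbf{51}, 44 (2005).
\bibitem{Agarwal} G. S. Agarwal and R. R. Puri, Phys. Rev. A \textbf{41}, 3782 (1990).
\bibitem{HP} T. Holstein and H. Primakoff, Phys. Rev. \textbf{58}, 1098 (1940).
\bibitem{YuEberly} T. Yu and J. H. Eberly, Quantum Inf. Comput. \textbf{7}, 459 (2007).
\bibitem{Kent} A. Kent, N. Linden, and S. Massar, Phys. Rev. Lett. \textbf{83}, 2656 (1999).
\bibitem{Verstraete} F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{64}, 010101(R) (2001).
\bibitem{Ghosh} S. Bandyopadhyay and A. Ghosh, Phys. Rev. A \textbf{86}, 020304(R) (2012).
\bibitem{Konrad} T. Konrad, F. de Melo, M. Tiersch, C. Kasztelan, A. Arag\~ao, and A. Buchleitner, Nat. Phys. \textbf{4}, 99 (2008).
\bibitem{Lovasz} L. Lov\'asz, IEEE Trans. Inf. Theory \textbf{25}, 1 (1979).
\end{thebibliography}

\end{document}
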